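\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\inprod}[2]{\left\langle #1,#2\right\rangle}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\im}{Im}

\title{Mass equidistribution of uniformly bounded cusp forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that there are holomorphic cusp forms of weight $k\to\infty$ on the modular surface which are uniformly bounded and whose mass equidistributes. This answers a question of Han and Huang. We obtain orthonormal families of such forms spanning any proportion less than one of the space of cusp forms. They equidistribute at the rate $k^{-1/2}$ against $C^1$ test functions, which is best possible, and both mass and zeros equidistribute down to the Planck scale. We also find uniformly bounded forms whose mass converges faster than any power of $k$ against smooth compactly supported test functions.

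The main point is to orthonormalise peak forms placed at the Planck spacing, and to use their exact orthogonality in place of the smallness of their overlaps.
\end{abstract}

\maketitle

\section{Introduction}

There are two standard ways of saying that an automorphic form is spread out: its $L^2$-mass should equidistribute, and its sup norm should be small. Let $\Gamma=\mathrm{PSL}_2(\Z)$, let $X=\Gamma\backslash\HH$ with the measure $d\mu=y^{-2}dx\,dy$, and let $S_k$ be the space of holomorphic cusp forms of even weight $k$. To an $L^2$-normalised $f\in S_k$ we attach $F(z)=y^{k/2}f(z)$. Holowinsky and Soundararajan \cite{HS} proved that Hecke eigenforms satisfy
\[
\inprod{\phi F}{F}=\int_X\phi\,|F|^2\,d\mu\longrightarrow\frac3\pi\int_X\phi\,d\mu\qquad\text{as }k\to\infty,
\]
and by work of Rudnick \cite{Rud} it follows that their zeros equidistribute. On the other hand, Xia \cite{Xia} showed that Hecke eigenforms have $\|F\|_\infty=k^{1/4+o(1)}$.

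One may ask how well a cusp form can do in both respects if it is not required to be an eigenform. On compact K\"ahler manifolds, large orthonormal sets of uniformly bounded holomorphic sections were constructed by Shiffman \cite{Shi} and by Marzo and Ortega-Cerd\`a \cite{MO}. For the modular surface, Han and Huang \cite{HH} recently gave two constructions. We write $\FF$ for the standard fundamental domain and $\|\phi\|_{C^1}=\sup|\phi|+\sup|\nabla\phi|$, where the gradient is hyperbolic.

\begin{theorem}[Han--Huang]\label{HH}
Let $k$ be a large even integer.
\begin{enumerate}[label=(\roman*)]
\item There is an orthonormal set of at least $0.992\dim S_k$ forms in $S_k$ with $\|F\|_\infty\ll1$.
\item There is an orthonormal set of $\asymp k/\log k$ forms in $S_k$ with $\|F\|_\infty\asymp\sqrt{\log k}$ such that
\[
\inprod{\phi F}{F}=\frac3\pi\int_X\phi\,d\mu+O\big(k^{-1/2}\sqrt{\log k}\,\|\phi\|_{C^1}\big)
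\]
for all smooth $\phi$ with compact support in the interior of $\FF$.
\end{enumerate}
\end{theorem}

They leave open whether any sequence of cusp forms is both uniformly bounded and equidistributed, see the remark after \cite[Theorem 1.3]{HH}. In this paper we show that such sequences exist, and that the two properties can be had together for almost a full basis, with the optimal rate.

\begin{theorem}\label{main}
Fix $0<\eps\le1/2$. For every sufficiently large even $k$ there are orthonormal forms $f_1,\dots,f_N\in S_k$, with $N\ge(1-\eps)\dim S_k$, such that the functions $F_m=y^{k/2}f_m$ satisfy
\begin{equation}\label{bounded}
\sup_{z\in\HH}|F_m(z)|\ll_\eps1
\end{equation}
and, for every $\phi$ on $X$ with $\|\phi\|_{C^1}<\infty$,
\begin{align}
\inprod{\phi F_m}{F_m}&=\frac3\pi\int_X\phi\,d\mu+O_\eps\big(k^{-1/2}\|\phi\|_{C^1}\big),\label{diagonal}\\
\inprod{\phi F_m}{F_n}&\ll_\eps k^{-1/2}(\log k)^{3/2}\|\phi\|_{C^1}\qquad(m\ne n).\label{offdiagonal}
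\end{align}
\end{theorem}

\begin{remark}
No cusp form satisfies \eqref{diagonal} with an error of smaller order, see Proposition \ref{lower}. One cannot take $\eps=0$, since Humphries \cite[Theorem A.1]{HH} showed that every orthonormal basis of $S_k$ contains a form with $\|F\|_\infty\gg k^{1/4}$. Our constants depend on $\eps$. Thus we do not address \cite[Problem 1.2]{HH}, on bounded families of density one, for which Han and Huang have announced a solution.
\end{remark}

The same forms equidistribute in shrinking balls. Let $B(z,r)\subset\HH$ be the hyperbolic ball with centre $z$ and radius $r$.

\begin{theorem}\label{small}
The forms in Theorem \ref{main} can be chosen so that, for all $z\in\FF$ with $\im z\le\sqrt k$ and all $k^{-1/2}\le r\le1$,
\begin{align}
\int_{B(z,r)}|F_m|^2\,d\mu&=\frac3\pi\,\mu(B(z,r))+O_\eps\big(rk^{-1/2}\big),\label{smallmass}\\
\#\{w\in B(z,r):f_m(w)=0\}&=\frac k{4\pi}\,\mu(B(z,r))+O_\eps\big(rk^{1/2}\big),\label{smallzeros}
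\end{align}
where zeros are counted with multiplicity. In particular, mass and zeros equidistribute in every such ball as soon as $r\sqrt k\to\infty$.
\end{theorem}

\begin{remark}
For the forms of Theorem \ref{HH}(ii), \cite[Corollary 1.4]{HH} gives equidistribution of mass for $r\ge k^{-1/2+\delta}$, and of zeros for $r\ge k^{-1/4+\delta}$ at bounded height. For Hecke eigenforms these questions were studied by Lester, Matom\"aki and Radziwi\l\l\ \cite{LMR}.
\end{remark}

We also consider smooth test functions. For Hecke eigenforms, the variance asymptotics of Luo and Sarnak \cite{LS} show that the error has in general root mean square of order $k^{-1/2}$, however smooth $\phi$ is. Uniformly bounded forms can do much better.

\begin{theorem}\label{smooth}
There are $L^2$-normalised forms $g_k\in S_k$, one for each large even $k$, such that $G_k=y^{k/2}g_k$ satisfies $\|G_k\|_\infty\ll1$ and
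\[
\inprod{\phi G_k}{G_k}=\frac3\pi\int_X\phi\,d\mu+O_{\phi,A}(k^{-A})
\]
for every $\phi\in C_c^\infty(X)$ and every $A>0$.
\end{theorem}

We use the scheme of Shiffman \cite{Shi}, which is also the basis of \cite{HH}. One chooses points $z_j$, orthonormalises the forms peaking at these points, and takes a discrete Fourier transform. To prove Theorem \ref{HH}(ii), Han and Huang place the points at distance $\asymp\sqrt{(\log k)/k}$ from each other, so that different peaks hardly interact. This spacing is what makes their sup norms grow.

We keep the points at distance $\asymp k^{-1/2}$. Neighbouring peaks then overlap substantially. However, they remain exponentially localised after orthonormalisation, and on the overlap of two peaks a test function is nearly constant. A constant contributes nothing to a cross term, by orthogonality. Hence all the cross terms together are bounded by $k^{-1/2}$ times the total variation of $\phi$.

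In Section \ref{points} we choose the points, by a rounding argument on a tree as in Gigante--Leopardi \cite{GL}. In Section \ref{systems} we orthonormalise the peaks. To get close to the critical density we use the $\bar\partial$-method of Berndtsson and Ortega-Cerd\`a \cite{BO}. Section \ref{inner} contains the formula for inner products, and Section \ref{lowerbounds} shows that the rate is optimal. The theorems are proved in Section \ref{proofs}. For Theorem \ref{smooth} we adapt the topological argument that Bondarenko, Radchenko and Viazovska \cite{BRV} used to construct spherical designs.

\section{Notation}\label{notation}

Throughout, $k$ is even and sufficiently large in terms of all fixed parameters, and
\[
h=k^{-1/2}.
\]
Implied constants are absolute unless indicated otherwise. We write $d$ for the hyperbolic distance on $\HH$, $d_X$ for the induced distance on $X$, and $\Delta=y^2(\partial_x^2+\partial_y^2)$. Functions on $X$ are identified with $\Gamma$-invariant functions on $\HH$, and smoothness is understood on $\HH$. We have $\mu(X)=\pi/3$ and $\dim S_k\le k/12$. The height $\hgt(z)=\max_{\gamma\in\Gamma}\im\gamma z$ satisfies $\hgt(w)\le e^{d(z,w)}\hgt(z)$.

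Since $\mu(B(z,r))=4\pi\sinh^2(r/2)$, a ball of radius $nh$ with $n\ge1$ is covered by $O(n^2e^{nh})$ balls of radius $h$ centred in it. We call a finite family $(z_j)$ in $\HH$ \emph{sparse} if each ball of radius $h$ contains $\gamma z_j$ for $O(1)$ pairs $(\gamma,j)$. For such a family and $0<\beta\le1$ we have
\begin{equation}\label{sparse}
\sup_{w\in\HH}\ \sum_j\sum_{\gamma\in\Gamma}e^{-\beta d(\gamma z_j,w)/h}\ll_\beta1,\qquad\text{provided }h\le\beta/2.
\end{equation}

The total variation of $\phi\in L^1(X)$ is
\[
\Var(\phi)=\inf\ \liminf_{i\to\infty}\int_X|\nabla\phi_i|\,d\mu,
\]
the infimum being over sequences of Lipschitz functions $\phi_i\to\phi$ in $L^1(X)$. It is subadditive, and we have $\Var(|\phi|)\le\Var(\phi)\ll\|\phi\|_{C^1}$. Suppose that $\Omega\subset\HH$ is a bounded domain with Lipschitz boundary and that $g$ is smooth on $\overline\Omega$. Cutting off near $\partial\Omega$ and unfolding shows that the periodisation of $g1_\Omega$ satisfies
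\begin{equation}\label{perimeter}
\Var\Big(\sum_{\gamma\in\Gamma}(g1_\Omega)\circ\gamma\Big)\ll\int_\Omega|\nabla g|\,d\mu+\int_{\partial\Omega}|g|\,ds.
\end{equation}
Finally, $\phi^\flat(z)$ denotes the mean of $\phi$ over $B(z,h)$. It is again $\Gamma$-invariant.

\section{Equidistributed sets of points}\label{points}

We begin with a weighted form of the Poincar\'e inequality.

\begin{lemma}\label{oscillation}
Let $(z_j)$ be sparse, $0<\beta\le1$ and $h\le\beta/4$. Then for $\phi\in L^1(X)$,
\[
\sum_j\int_\HH|\phi(w)-\phi^\flat(z_j)|\,e^{-\beta d(z_j,w)/h}\,d\mu(w)\ll_\beta h\Var(\phi).
\]
\end{lemma}

\begin{proof}
By unfolding and \eqref{sparse}, the left side is continuous on $L^1(X)$ for fixed $k$. It is therefore enough to take $\phi$ Lipschitz and prove the bound with $\int_X|\nabla\phi|\,d\mu$ in place of $\Var(\phi)$.

If $d(w,w')\le h$, the $L^1$ Poincar\'e inequality on $B(w,2h)$ gives
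\[
\int_{B(w,h)}|\phi-\phi^\flat(w)|\,d\mu+h^2|\phi^\flat(w)-\phi^\flat(w')|\ll h\int_{B(w,2h)}|\nabla\phi|\,d\mu.
\]
Any $w\in B(z,nh)$ can be joined to $z$ by $n$ steps of length at most $h$ along a geodesic. Hence
\[
\int_{B(w,h)}|\phi-\phi^\flat(z)|\,d\mu\ll nh\int_{B(z,(n+2)h)}|\nabla\phi|\,d\mu.
\]
Put $I(z)=\int_\HH|\nabla\phi(w)|e^{-\beta d(z,w)/(2h)}d\mu(w)$. Covering $B(z,nh)$ by balls of radius $h$, we get
\[
\int_{B(z,nh)}|\phi-\phi^\flat(z)|\,d\mu\ll n^3e^{nh+\beta n/2}\,hI(z).
\]
We multiply by $e^{-\beta(n-1)}$ and sum over $n\ge1$. This shows that the $j$-th term in the lemma is $O_\beta(hI(z_j))$. Unfolding and \eqref{sparse} give $\sum_jI(z_j)\ll_\beta\int_X|\nabla\phi|\,d\mu$.
\end{proof}

Now fix $0<\eps\le1/2$ and put
\[
a=\frac{4\pi}{(1-\eps/2)k}\asymp h^2.
\]
The truncated surface $X'=\{z\in X:\hgt(z)\le Y\}$ has area $\pi/3-1/Y$. We choose $Y\in[30\sqrt k,60\sqrt k]$ so that $N=\mu(X')/a$ is an integer. Then $N\asymp k$ and
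\begin{equation}\label{count}
N=(1-\eps/2)\frac k{12}\,(1+O(h))\ge(1-\eps)\dim S_k.
\end{equation}

\begin{proposition}\label{cubature}
There are an absolute constant $0<c<1$ and points $z_1,\dots,z_N\in\HH$ such that
\begin{equation}\label{separated}
d(\gamma z_j,\gamma'z_{j'})\ge ch\qquad\text{whenever }(\gamma,j)\ne(\gamma',j'),
\end{equation}
and such that for every $\phi\in L^1(X)$,
\begin{equation}\label{quadrature}
a\sum_{j=1}^N\phi^\flat(z_j)=\int_{X'}\phi\,d\mu+O(h\Var(\phi)).
\end{equation}
\end{proposition}

\begin{proof}
We first note that
\begin{equation}\label{returns}
\#\{\gamma\in\Gamma:d(z,\gamma z)\le2h\}\ll1\qquad\text{if }\hgt(z)\le Y.
\end{equation}
Indeed, we may take $z\in\FF$. For $\im z\le2$ the claim follows from compactness. For $\im z>2$ only the translations $z\mapsto z+n$ can contribute, and then $|n|\ll hY\ll1$.

Take a maximal $h$-separated subset of $(X',d_X)$ and lift it to points $w_v\in\HH$. The images in $X$ of the balls $B(w_v,h/2)$ are disjoint, and each has area $\gg h^2$ by \eqref{returns}. Together with \eqref{returns}, this shows that $(w_v)$ is sparse. By maximality, we can partition $X'$ into measurable sets $Q_v$, with $Q_v$ contained in the image of $B(w_v,h)$.

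Join $v$ and $v'$ if $d_X(w_v,w_{v'})<2h$. This graph has bounded degrees, and it is connected because $X'$ is connected. Choose a rooted spanning tree, and write $p(v)$ for the parent of $v$. Let $M_v$ be the sum of $\mu(Q_u)/a$ over all descendants $u$ of $v$, including $v$ itself, and define
\[
n_v=\lfloor M_v\rfloor-\sum_{p(u)=v}\lfloor M_u\rfloor.
\]
These are non-negative integers. Since $M_v=N$ at the root, their sum is $N$. With braces denoting fractional parts,
\[
\frac{\mu(Q_v)}a-n_v=\{M_v\}-\sum_{p(u)=v}\{M_u\}.
\]
Hence $n_v\ll1$, and
\begin{equation}\label{parts}
\sum_v\big(\mu(Q_v)-an_v\big)\phi^\flat(w_v)=a\sum_{v\ne\mathrm{root}}\{M_v\}\big(\phi^\flat(w_v)-\phi^\flat(w_{p(v)})\big).
\end{equation}

Next we choose $n_v$ points in each $B(w_v,h)$, one at a time, so that \eqref{separated} holds. Suppose that $z\in B(w_v,h)$ and $d(z,\gamma z)<ch$ with $\gamma\ne1$, where $c$ is small. A hyperbolic element moves every point by $\gg1$, and a parabolic element moves $z$ by $\gg1/Y\gg h$. So $\gamma$ is a rotation of order $2$ or $3$, and $z$ is within $O(ch)$ of an elliptic point. Such $z$ fill an area $O(c^2h^2)$ in $B(w_v,h)$. By sparseness, the same bound holds for the $z$ within $ch$ of the orbit of a previously chosen point. Thus a choice is always available if $c$ is a small enough absolute constant. We call the resulting points $z_1,\dots,z_N$.

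To pass from the left side of \eqref{quadrature} to the right side, we replace $\phi^\flat(z_j)$ by $\phi^\flat(w_v)$ for the corresponding $v$, then apply \eqref{parts}, and finally replace $\mu(Q_v)\phi^\flat(w_v)$ by $\int_{Q_v}\phi\,d\mu$. Each of the three errors is
\[
\ll\sum_v\int_{B(w_v,3h)}|\phi-\phi^\flat(w_v)|\,d\mu,
\]
which is $O(h\Var(\phi))$ by Lemma \ref{oscillation}.
\end{proof}

We put $\Lambda=\{\gamma z_j:\gamma\in\Gamma,\ 1\le j\le N\}$. By \eqref{separated}, the family $(z_j)$ is sparse and $\Gamma$ acts freely on $\Lambda$. Dividing \eqref{quadrature} by $aN=\pi/3+O(h)$, we obtain
\begin{equation}\label{average}
\frac1N\sum_{j=1}^N\phi^\flat(z_j)=\frac3\pi\int_X\phi\,d\mu+O(E(\phi)),\qquad
E(\phi):=h\Var(\phi)+h\|\phi\|_1+\int_{X\setminus X'}|\phi|\,d\mu.
\end{equation}

\begin{lemma}\label{density}
There is $R=R(\eps)\ge1$ such that for all $z\in\HH$,
\[
\#\big(\Lambda\cap B(z,Rh)\big)\le\Big(1-\frac\eps4\Big)\frac k{4\pi}\,\mu(B(z,Rh)).
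\]
Moreover, every $z$ with $\hgt(z)\le20\sqrt k$ is within distance $O(h)$ of $\Lambda$.
\end{lemma}

\begin{proof}
Let $1\le R\le1/h$ and let $\phi$ be the periodisation of the indicator function of $B(z,(R+1)h)$. Then $\Var(\phi)\ll Rh$ by \eqref{perimeter}, and
\[
\#\big(\Lambda\cap B(z,Rh)\big)\le\sum_j\phi^\flat(z_j)\le\#\big(\Lambda\cap B(z,(R+2)h)\big).
\]
By \eqref{quadrature}, the sum in the middle is at most $a^{-1}\mu(B(z,Rh))(1+O(1/R))$. This gives the first claim when $R$ is large in terms of $\eps$. If $\hgt(z)\le20\sqrt k$ and $R$ is fixed, then $\phi$ is supported in $X'$, so the sum equals $a^{-1}\mu(B(z,Rh))(1+O(1/R))$. This is positive when $R$ is a large absolute constant.
\end{proof}

\section{Localised orthonormal systems}\label{systems}

In this section we work on the whole upper half-plane. Let $\mathcal B\subset L^2(\HH,\mu)$ be the closed subspace of all $F$ such that $y^{-k/2}F$ is holomorphic. The group $\Gamma$ acts unitarily on $\mathcal B$ by
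\[
(F|\gamma)(z)=\Big(\frac{\gamma'(z)}{|\gamma'(z)|}\Big)^{k/2}F(\gamma z),
\]
where $\gamma'$ is the derivative of $\gamma$. With $\kappa=\sqrt{(k-1)/4\pi}$, the normalised Bergman kernels
\[
K_w(z)=\kappa\Big(\frac{2i\sqrt{\im z\,\im w}}{z-\overline w}\Big)^k
\]
are unit vectors in $\mathcal B$ satisfying $\inprod{F}{K_w}_\HH=F(w)/\kappa$ for $F\in\mathcal B$. It follows that $K_w|\gamma$ is a unimodular multiple of $K_{\gamma^{-1}w}$. Since $\log\cosh(t/2)\gg\min(t,t^2)$, we also have
\begin{equation}\label{kernel}
|\inprod{K_w}{K_z}_\HH|=\kappa^{-1}|K_w(z)|=\cosh\Big(\frac{d(z,w)}2\Big)^{-k}\ll e^{-2d(z,w)/h}.
\end{equation}

We need H\"ormander's theorem \cite{Hor} in one variable, in the version for singular weights \cite{Dem}. Suppose that $\omega$ is subharmonic on $\HH$ and that $\partial_z\partial_{\bar z}\omega\ge\vartheta$ in the sense of distributions, with $\vartheta$ positive and continuous. Then the equation $\partial_{\bar z}u=\alpha$ has a solution with
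\begin{equation}\label{hormander}
\int_\HH|u|^2e^{-\omega}\,dx\,dy\le\int_\HH\frac{|\alpha|^2}{\vartheta}\,e^{-\omega}\,dx\,dy,
\end{equation}
whenever the right side is finite. The following argument is that of \cite{BO}. We give it in full because we need uniformity in $k$.

\begin{lemma}\label{riesz}
For $b\in\ell^2(\Lambda)$ we have $\big\|\sum_{\lambda\in\Lambda}b_\lambda K_\lambda\big\|\asymp_\eps\|b\|$.
\end{lemma}

\begin{proof}
The upper bound follows from \eqref{kernel}, \eqref{sparse} and Schur's test. For the lower bound we may assume that $b$ has finite support. It is enough to find $F\in\mathcal B$ with
\begin{equation}\label{interpolation}
F(\lambda)=\kappa b_\lambda\quad(\lambda\in\Lambda),\qquad\|F\|\ll_\eps\|b\|,
\end{equation}
because then $\|b\|^2=\inprod{F}{\sum b_\lambda K_\lambda}_\HH\ll_\eps\|b\|\,\|\sum b_\lambda K_\lambda\|$.

Let $r=Rh$, with $R$ as in Lemma \ref{density}. The function $g(z,w)=2\log\tanh(d(z,w)/2)$ satisfies $\Delta_zg=4\pi\delta_w$ with respect to $\mu$. Define
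\[
v_\lambda(z)=g(z,\lambda)-\frac1{\mu(B(\lambda,r))}\int_{B(\lambda,r)}g(z,w)\,d\mu(w),\qquad v=\sum_{\lambda\in\Lambda}v_\lambda.
\]
By the mean value properties of subharmonic and harmonic functions, $v_\lambda\le0$ everywhere and $v_\lambda=0$ outside $B(\lambda,r)$. Inside this ball, $v_\lambda(z)=2\log(d(z,\lambda)/r)+O(1)$. Put $\omega=v-(k-2)\log y$. By Lemma \ref{density},
\[
\Delta\omega\ge k-2-4\pi\,\frac{\#(\Lambda\cap B(z,r))}{\mu(B(z,r))}\ge\frac{\eps k}8.
\]
So \eqref{hormander} applies with $\vartheta=\eps k/(32y^2)$.

Fix a smooth function $\chi$ which equals $1$ on $[0,c/4]$ and vanishes on $[c/2,\infty)$. Put
\[
H(z)=\sum_\lambda b_\lambda\,\chi\Big(\frac{d(z,\lambda)}h\Big)K_\lambda(z),\qquad\alpha=\partial_{\bar z}(y^{-k/2}H).
\]
The terms of $H$ live on disjoint balls, so $\|H\|\ll\|b\|$ and $H(\lambda)=\kappa b_\lambda$. The function $\alpha$ is supported on the annuli $ch/4\le d(z,\lambda)\le ch/2$. On such an annulus we have $y^{1+k/2}|\alpha|\ll h^{-1}|b_\lambda K_\lambda|$, and $v=O_\eps(1)$ by \eqref{separated}. Hence there is a solution of $\partial_{\bar z}u=\alpha$ with
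\[
\int_\HH y^k|u|^2e^{-v}\,d\mu\ll_\eps\frac1{kh^2}\sum_\lambda|b_\lambda|^2=\|b\|^2.
\]
Near each $\lambda$ the function $u$ is holomorphic and $e^{-v}$ is not integrable, so $u(\lambda)=0$. Since $e^{-v}\ge1$, the function $F=H-y^{k/2}u$ satisfies \eqref{interpolation}.
\end{proof}

\begin{proposition}\label{localised}
There are $\beta=\beta(\eps)\in(0,1]$ and an orthonormal system $(\Psi_\lambda)_{\lambda\in\Lambda}$ in $\mathcal B$ such that $\Psi_\lambda|\gamma$ is a unimodular multiple of $\Psi_{\gamma^{-1}\lambda}$ for each $\gamma\in\Gamma$, and
\begin{equation}\label{decay}
|\Psi_\lambda(z)|\ll_\eps h^{-1}e^{-\beta d(z,\lambda)/h}.
\end{equation}
\end{proposition}

\begin{proof}
By Lemma \ref{riesz}, the map $Ub=\sum b_\lambda K_\lambda$ is an isomorphism from $\ell^2(\Lambda)$ onto a closed $\Gamma$-stable subspace of $\mathcal B$. Let $\mathcal G=U^*U$ be the Gram matrix, and put
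\[
\Psi_\lambda=\sum_{\nu\in\Lambda}(\mathcal G^{-1/2})_{\nu\lambda}K_\nu=(UU^*)^{-1/2}K_\lambda.
\]
These vectors are orthonormal. The operator $UU^*=\sum_\lambda\inprod{\,\cdot\,}{K_\lambda}_\HH K_\lambda$ commutes with $\Gamma$, which gives the transformation law.

The decay of the entries of $\mathcal G^{-1/2}$ follows by a standard argument, compare \cite{Jaf}. The spectrum of $\mathcal G$ lies in $[A^{-1},A]$ for some $A=A(\eps)>1$. Hence $M=I-\mathcal G/A$ has operator norm at most $\rho=1-A^{-2}$. The norm $\sup_\nu\sum_\lambda|M_{\nu\lambda}|e^{d(\nu,\lambda)/h}$ is submultiplicative, and for our matrix it is bounded by an absolute constant $D\ge1$, by \eqref{kernel} and \eqref{sparse}. Therefore, for $0<\beta\le1$ and $n\ge0$,
\[
|(M^n)_{\nu\lambda}|\le\min\big(\rho^n,D^ne^{-d(\nu,\lambda)/h}\big)\le(\rho^{1-\beta}D^\beta)^ne^{-\beta d(\nu,\lambda)/h}.
\]
Choose $\beta$ so that $\rho^{1-\beta}D^\beta<1$. The binomial series for $\mathcal G^{-1/2}=A^{-1/2}(I-M)^{-1/2}$ then gives $(\mathcal G^{-1/2})_{\nu\lambda}\ll_\eps e^{-\beta d(\nu,\lambda)/h}$. Combining this with \eqref{kernel} and \eqref{sparse}, we obtain \eqref{decay}.
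\end{proof}

\section{Inner products of bounded cusp forms}\label{inner}

We return to $X$ by forming the Poincar\'e series
\[
P_j=\sum_{\gamma\in\Gamma}\Psi_{z_j}|\gamma\qquad(1\le j\le N).
\]
By \eqref{decay} and \eqref{sparse}, they converge absolutely and locally uniformly, and
\begin{equation}\label{ellone}
\sum_{j=1}^N|P_j(z)|\le\sum_{\lambda\in\Lambda}|\Psi_\lambda(z)|\ll_\eps h^{-1}\qquad(z\in\HH).
\end{equation}
Thus $y^{-k/2}P_j$ is holomorphic, transforms with weight $k$ and tends to $0$ at the cusp, so it lies in $S_k$. If $H|\gamma=H$ for all $\gamma\in\Gamma$ and $|H|\in L^1(X)$, then unfolding gives
\begin{equation}\label{unfold}
\inprod{H}{P_j}=\int_\HH H\,\overline{\Psi_{z_j}}\,d\mu.
\end{equation}
We take $H=P_l$. Since $\Gamma$ acts freely on $\Lambda$ and the $\Psi_\lambda$ are orthonormal, we find that $\inprod{P_l}{P_j}=\delta_{jl}$. For $b\in\C^N$ we define
\[
F_b=\frac1{\sqrt N}\sum_{j=1}^Nb_jP_j.
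\]
The next proposition is the key to all our results.

\begin{proposition}\label{key}
Suppose that $|b_j|,|b_j'|\le2$ for all $j$. Then $\|F_b\|_\infty\ll_\eps1$, and for $\phi\in L^1(X)$,
\[
\inprod{\phi F_b}{F_{b'}}=\frac1N\sum_{j=1}^Nb_j\overline{b_j'}\,\phi^\flat(z_j)+O_\eps(h\Var(\phi)).
\]
\end{proposition}

\begin{proof}
The first claim follows from \eqref{ellone}, as $N\asymp h^{-2}$. By \eqref{unfold} and the orthonormality of the $P_j$,
\begin{equation}\label{coefficient}
\int_\HH F_b\,\overline{\Psi_{z_j}}\,d\mu=\frac{b_j}{\sqrt N}.
\end{equation}
Applying \eqref{unfold} also to $H=\phi F_b$, we get the identity
\[
\inprod{\phi F_b}{F_{b'}}-\frac1N\sum_jb_j\overline{b_j'}\,\phi^\flat(z_j)
=\frac1{\sqrt N}\sum_j\overline{b_j'}\int_\HH\big(\phi-\phi^\flat(z_j)\big)F_b\,\overline{\Psi_{z_j}}\,d\mu.
\]
We insert $|F_b|\ll_\eps1$ and \eqref{decay} on the right side and use Lemma \ref{oscillation}.
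\end{proof}

To count zeros, we need to know that $F_b$ is not small on any ball of radius $h$.

\begin{lemma}\label{logarithm}
Suppose that $|b_j|=1$ for all $j$. If $\hgt(z)\le20\sqrt k$, then
\[
\int_{B(z,h)}\big|\log|F_b|\big|\,d\mu\ll_\eps h^2.
\]
\end{lemma}

\begin{proof}
The integral in \eqref{coefficient} has absolute value $\asymp h$. By \eqref{decay} and the bound $|F_b|\ll_\eps1$, the region outside $B(z_j,R_1h)$ contributes at most half of this, if $R_1$ is large in terms of $\eps$. It follows that $|F_b|\gg_\eps1$ at some point of $B(z_j,R_1h)$. Since $|F_b|$ is $\Gamma$-invariant, Lemma \ref{density} provides a point $w$ with $d(z,w)\le R_2h$ and $|F_b(w)|\gg_\eps1$, where $R_2=R_2(\eps)$.

The quotient $F_b/K_w$ is holomorphic. By \eqref{kernel}, the function
\[
\log|F_b(\cdot)|+k\log\cosh\big(d(\cdot,w)/2\big)
\]
is therefore subharmonic. Its second term is $O_\eps(1)$ on $B(w,(R_2+1)h)$. Hence the mean of $\log|F_b|$ over this ball is at least $-O_\eps(1)$. The ball contains $B(z,h)$ and $\log|F_b|\le O_\eps(1)$ everywhere, so the lemma follows.
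\end{proof}

\section{Lower bounds for the discrepancy}\label{lowerbounds}

We show here that the mass of a holomorphic form fluctuates in every ball of Planck size.

\begin{lemma}\label{fluctuation}
There is an absolute constant $\delta>0$ with the following property. Let $f$ be holomorphic on $\HH$, let $F=y^{k/2}f$ and let $z\in\HH$. Then there is a real function $\phi\in C_c^\infty(B(z,3h))$ with $|\nabla\phi|\le1$ and
\[
\int_\HH\phi\,\Big(|F|^2-\frac3\pi\Big)d\mu>\delta h^3.
\]
\end{lemma}

\begin{proof}
Suppose not. Changing signs and approximating, we see that the integral is at most $\delta h^3$ in absolute value for every real $1$-Lipschitz $\phi$ vanishing outside $B(z,3h)$. The choice $\phi=\max(0,3h-d(z,\cdot))$ gives $\int_{B(z,2h)}|F|^2d\mu\ll h^2$.

We can write $|F|=|g|\cosh(d(z,\cdot)/2)^{-k}$, where $g=\kappa F/K_z$ is holomorphic. On $B(z,2h)$ the second factor is $\asymp1$ and has gradient $O(1/h)$. By Cauchy's estimates, $|F|^2$ has gradient $O(1/h)$ on $B(z,h)$. We now test against $\phi=\max(0,\eta h-d(w,\cdot))$, with $d(z,w)\le h/2$ and $\eta=\delta^{1/4}\le1/2$. This gives
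\[
|F(w)|^2-\frac3\pi\ll\eta+\delta\eta^{-3}\ll\delta^{1/4}.
\]
If $\delta$ is small, then $g$ has no zeros with $d(z,w)\le h/2$, so $\log|g|$ is harmonic there. Comparing its value at $z$ with its mean on the circle of radius $h/2$, we obtain $k\log\cosh(h/4)\ll\delta^{1/4}$. The left side tends to $1/32$, which is a contradiction for small $\delta$.
\end{proof}

\begin{proposition}\label{lower}
Fix a ball $\Omega$ in the interior of $\FF$. For every $f\in S_k$ with $k$ large, there is $\phi\in C_c^\infty(\Omega)$ with $\|\phi\|_{C^1}\le2$ and
\[
\inprod{\phi F}{F}-\frac3\pi\int_X\phi\,d\mu\gg_\Omega k^{-1/2}.
\]
\end{proposition}

\begin{proof}
The ball $\Omega$ contains $\gg_\Omega h^{-2}$ disjoint balls of radius $3h$. We add up the functions given by Lemma \ref{fluctuation} for these balls.
\end{proof}

\section{Proofs of Theorems \ref{main}, \ref{small} and \ref{smooth}}\label{proofs}

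For the off-diagonal terms we need a good ordering of the points. We write $e(x)=e^{2\pi ix}$.

\begin{lemma}\label{ordering}
There is a permutation $\sigma$ of $\{1,\dots,N\}$ such that for all $\phi$ and all $l\not\equiv0\pmod N$,
\[
\frac1N\sum_{j=1}^Ne\Big(\frac{l\sigma(j)}N\Big)\phi(z_j)\ll h(\log k)^{3/2}\|\phi\|_{C^1}.
\]
\end{lemma}

\begin{proof}
We view the $z_j$ as points of $X$. They have height at most $2Y$. Let $L\ll\log k$ be the least integer with $2^{-L}\le ch$, and put $Z_L=\{z_1,\dots,z_N\}$. For $i=L-1,\dots,0$, let $Z_i$ be a maximal $2^{-i}$-separated subset of $Z_{i+1}$, and give each point of $Z_{i+1}$ a parent in $Z_i$ at distance at most $2^{-i}$. The part of $\FF$ with $e^{t-1}\le y\le e^t$, where $t\ge0$, is covered by $O(2^i(1+2^ie^{-t}))$ sets of diameter less than $2^{-i}$. Summing over integers $t\ll\log k$, we get
\[
|Z_i|\ll4^i+2^i\log k.
\]
For $w\in Z_i$, let $J(w,i)$ be the set of $j$ such that the ancestor of $z_j$ in $Z_i$ is $w$. For each $i$ these sets partition $\{1,\dots,N\}$.

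Choose $\sigma$ uniformly at random, and put $S_l(J)=\sum_{j\in J}e(l\sigma(j)/N)$. This is a sum of $|J|$ samples, drawn without replacement from a population of unimodular numbers with mean zero. Hoeffding's inequality \cite[Theorems 2 and 4]{Hoe}, applied to the real and imaginary parts, shows that $|S_l(J)|>4\sqrt{|J|\log N}$ has probability at most $4N^{-4}$. There are at most $(L+1)N^2$ triples $(l,w,i)$, so we can fix $\sigma$ for which this happens for none of the sets $J(w,i)$. By Cauchy--Schwarz,
\[
\sum_{w\in Z_i}|S_l(J(w,i))|\ll\sqrt{|Z_i|N\log k}.
\]
We now write $\phi(z_j)$ as a telescoping sum along the ancestors of $z_j$. The term at level $i$ depends only on the ancestor in $Z_i$, and it is $O(2^{-i}\|\phi\|_{C^1})$. Hence the average in the lemma is
\[
\ll\|\phi\|_{C^1}\sqrt{\frac{\log k}N}\ \sum_{i=0}^L2^{-i}\sqrt{4^i+2^i\log k}\ll h(\log k)^{3/2}\|\phi\|_{C^1}.\qedhere
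\]
\end{proof}

\subsection{Proof of Theorem \ref{main}}

With $\sigma$ as in Lemma \ref{ordering}, we define
\[
F_m=\frac1{\sqrt N}\sum_{j=1}^Ne\Big(\frac{m\sigma(j)}N\Big)P_j,\qquad f_m=y^{-k/2}F_m\qquad(1\le m\le N).
\]
These forms are orthonormal, and there are enough of them by \eqref{count}. Proposition \ref{key} gives \eqref{bounded}. Together with \eqref{average}, it also gives
\begin{equation}\label{general}
\inprod{\phi F_m}{F_m}=\frac3\pi\int_X\phi\,d\mu+O_\eps(E(\phi))\qquad(\phi\in L^1(X)).
\end{equation}
Since $\mu(X\setminus X')\ll h$, we have $E(\phi)\ll h\|\phi\|_{C^1}$, and \eqref{diagonal} follows. Finally, $|\phi^\flat(z_j)-\phi(z_j)|\le h\|\phi\|_{C^1}$, so \eqref{offdiagonal} follows from Proposition \ref{key} and Lemma \ref{ordering} with $l=m-n$. \qed

\subsection{Proof of Theorem \ref{small}}

We use the same forms. Every point of $B(z,r+h)$ has height at most $e^2\sqrt k<20\sqrt k$. So the periodisation $\phi$ of the indicator function of $B(z,r)$ is supported in $X'$, and $E(\phi)\ll hr$ by \eqref{perimeter}. After unfolding, \eqref{general} becomes \eqref{smallmass}.

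For the zeros we use the Poincar\'e--Lelong formula, as in \cite{Rud}. For $\chi\in C_c^\infty(\HH)$ it reads
\begin{equation}\label{lelong}
\sum_{f_m(w)=0}\chi(w)=\frac k{4\pi}\int_\HH\chi\,d\mu+\frac1{2\pi}\int_\HH\log|F_m|\,\Delta\chi\,d\mu.
\end{equation}
Choose smooth radial functions $0\le\chi_-\le1_{B(z,r)}\le\chi_+\le1$ which agree with $1_{B(z,r)}$ outside the annulus $|d(z,\cdot)-r|\le h/2$ and satisfy $\Delta\chi_\pm\ll h^{-2}$. This is possible since $r\ge h$. The annulus is covered by $O(r/h)$ balls of radius $h$ centred in it. Hence the first term on the right side of \eqref{lelong} is $\frac k{4\pi}\mu(B(z,r))+O(r/h)$, and the second is $O_\eps(r/h)$ by Lemma \ref{logarithm}. This proves \eqref{smallzeros}. \qed

\subsection{Proof of Theorem \ref{smooth}}

We take $\eps=1/2$, so that the constants in Proposition \ref{key} are absolute. Fix an integer $s\ge2$. The map
\[
(x,t)\mapsto x+i\big((1-t)\sqrt{1-x^2}+ts\big)
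\]
is a diffeomorphism from the square $[-1/2,1/2]\times[0,1]$ onto $\{z\in\FF:y\le s\}$. Divide the square into $n^2$ equal squares. Let $\Theta$ be the finite-dimensional space of real functions on $\FF$ which are constant on $\{y>s\}$ and are polynomials in $(x,t)$ of degree less than $s$ on each small square. We impose no continuity, and we regard $\Theta$ as a subspace of $L^2(X)$.

We apply \eqref{perimeter} to each small square and use the equivalence of norms on polynomials of bounded degree. The indicator function of $\{y>s\}$ has integral $1/s$ and variation at most $1/s$. Altogether, $\Var(\theta)\ll_sn\|\theta\|_1$ for $\theta\in\Theta$. We also have $\int_{X\setminus X'}|\theta|\,d\mu\le(s/Y)\|\theta\|_1$. Thus, for any absolute constant $\eta>0$, we can choose $n\asymp_s\sqrt k$ so that
\begin{equation}\label{bernstein}
E(\theta)\le\eta\|\theta\|_1\qquad(\theta\in\Theta),
\end{equation}
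once $k$ is large in terms of $s$.

We claim that there is $b\in\C^N$ with all $|b_j|\le2$ such that
\begin{equation}\label{exact}
\int_X\psi\,|F_b|^2\,d\mu=\frac3\pi\int_X\psi\,d\mu\qquad\text{for every }\psi\in\Theta.
\end{equation}
Let $\tau(u)=\max(-1,\min(1,2u))$, so that $u\tau(u)\ge|u|-1/2$. For $\theta\in\Theta$ put
\[
b_j(\theta)=\Big(1+\frac12\tau\big(\theta^\flat(z_j)\big)\Big)^{1/2},
\]
and define a continuous map $\mathcal D:\Theta\to\Theta$ by
\[
\inprod{\mathcal D(\theta)}{\psi}=\int_X\psi\,\Big(|F_{b(\theta)}|^2-\frac3\pi\Big)d\mu\qquad(\psi\in\Theta).
\]
Suppose that $\|\theta\|_1=1$. By Proposition \ref{key}, \eqref{average} and \eqref{bernstein},
\[
\inprod{\mathcal D(\theta)}{\theta}=\frac1{2N}\sum_j\theta^\flat(z_j)\,\tau\big(\theta^\flat(z_j)\big)+O(\eta)\ge\frac1{2N}\sum_j|\theta^\flat(z_j)|-\frac14-O(\eta).
\]
The numbers $|\theta^\flat(z_j)|$ and $|\theta|^\flat(z_j)$ differ by at most the mean of $|\theta-\theta^\flat(z_j)|$ over $B(z_j,h)$. So Lemma \ref{oscillation}, together with \eqref{average} for $|\theta|$, gives
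\[
\frac1N\sum_j|\theta^\flat(z_j)|=\frac3\pi+O(\eta).
\]
If $\eta$ is small enough, we conclude that $\inprod{\mathcal D(\theta)}{\theta}>0$ on the boundary of the convex body $\{\|\theta\|_1\le1\}$. The linear homotopy from $\mathcal D$ to the identity has no zero on this boundary. By Brouwer's degree theory, $\mathcal D$ has a zero in the interior, which proves \eqref{exact}.

Let $G_{k,s}=F_b$ be as in \eqref{exact}. Its sup norm is bounded by an absolute constant, by Proposition \ref{key}, and taking $\psi=1$ shows that it is $L^2$-normalised. Suppose that $\phi$ is smooth and supported in $\{\hgt\le s\}$, and let $1\le l\le s$. Taylor expansion on each small square gives $\psi\in\Theta$ with $\sup|\phi-\psi|\ll_sn^{-l}\|\phi\|_{C^l}$. Hence \eqref{exact} implies
\[
\Big|\inprod{\phi G_{k,s}}{G_{k,s}}-\frac3\pi\int_X\phi\,d\mu\Big|\le C(s)\,k^{-l/2}\|\phi\|_{C^l}\qquad(k\ge k_0(s)).
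\]
Finally, let $s(k)\to\infty$ so slowly that $k\ge k_0(s(k))$ and $C(s(k))\le k$, and put $G_k=G_{k,s(k)}$. For fixed $\phi\in C_c^\infty(X)$ and fixed $l$, the error is at most $k^{1-l/2}\|\phi\|_{C^l}$ for all large $k$. As $l$ is arbitrary, the theorem follows. \qed

\begin{thebibliography}{99}

\bibitem{BO} B. Berndtsson and J. Ortega-Cerd\`a, \emph{On interpolation and sampling in Hilbert spaces of analytic functions}, J. Reine Angew. Math. \textbf{464} (1995), 109--128.

\bibitem{BRV} A. Bondarenko, D. Radchenko and M. Viazovska, \emph{Optimal asymptotic bounds for spherical designs}, Ann. of Math. (2) \textbf{178} (2013), 443--452.

\bibitem{Dem} J.-P. Demailly, \emph{Estimations $L^2$ pour l'op\'erateur $\bar\partial$ d'un fibr\'e vectoriel holomorphe semi-positif au-dessus d'une vari\'et\'e k\"ahl\'erienne compl\`ete}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{15} (1982), 457--511.

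\bibitem{GL} G. Gigante and P. Leopardi, \emph{Diameter bounded equal measure partitions of Ahlfors regular metric measure spaces}, Discrete Comput. Geom. \textbf{57} (2017), 419--430.

\bibitem{HH} X. Han and B. Huang, \emph{Uniformly bounded forms and equidistributed forms on the modular surface}, with an appendix by P. Humphries, arXiv:2612.44101.

\bibitem{Hoe} W. Hoeffding, \emph{Probability inequalities for sums of bounded random variables}, J. Amer. Statist. Assoc. \textbf{58} (1963), 13--30.

\bibitem{HS} R. Holowinsky and K. Soundararajan, \emph{Mass equidistribution for Hecke eigenforms}, Ann. of Math. (2) \textbf{172} (2010), 1517--1528.

\bibitem{Hor} L. H\"ormander, \emph{$L^2$ estimates and existence theorems for the $\bar\partial$ operator}, Acta Math. \textbf{113} (1965), 89--152.

\bibitem{Jaf} S. Jaffard, \emph{Propri\'et\'es des matrices ``bien localis\'ees'' pr\`es de leur diagonale et quelques applications}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{7} (1990), 461--476.

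\bibitem{LMR} S. Lester, K. Matom\"aki and M. Radziwi\l\l, \emph{Small scale distribution of zeros and mass of modular forms}, J. Eur. Math. Soc. \textbf{20} (2018), 1595--1627.

\bibitem{LS} W. Luo and P. Sarnak, \emph{Quantum variance for Hecke eigenforms}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{37} (2004), 769--799.

\bibitem{MO} J. Marzo and J. Ortega-Cerd\`a, \emph{Uniformly bounded orthonormal polynomials on the sphere}, Bull. Lond. Math. Soc. \textbf{47} (2015), 883--891.

\bibitem{Rud} Z. Rudnick, \emph{On the asymptotic distribution of zeros of modular forms}, Int. Math. Res. Not. (2005), no. 34, 2059--2074.

\bibitem{Shi} B. Shiffman, \emph{Uniformly bounded orthonormal sections of positive line bundles on complex manifolds}, Contemp. Math. \textbf{644}, Amer. Math. Soc., 2015.

\bibitem{Xia} H. Xia, \emph{On $L^\infty$ norms of holomorphic cusp forms}, J. Number Theory \textbf{124} (2007), 325--327.

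\end{thebibliography}

\end{document}
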